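\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{\bf Remark}
\newtheorem{Que}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{Entropy on the Hyperspace of a Homeomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a homeomorphism of a compact metric space and let $2^f$ be the induced map on the hyperspace. Naghmouchi proved that $h_{top}(2^f)=0$ whenever $f$ is distal. We first replace distality by a condition that is both necessary and sufficient. Next we prove that $h_{top}(2^f)$ is either zero or infinite when $f$ is minimal. In particular, the minimal zero entropy system of Glasner and Weiss has infinite entropy on its hyperspace. Finally we show that without minimality there is no restriction: every element of $[0,+\infty]$ equals $h_{top}(2^f)$ for some homeomorphism $f$ all of whose points are recurrent.
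\end{abstract}
\maketitle

\section{\bf Introduction}

A homeomorphism $f$ of a compact metric space $X$ acts on the closed subsets of $X$, and this action $2^f$ can be far more complicated than $f$. Its systematic study began with Bauer and Sigmund \cite{BS}, who showed that $h_{top}(2^f)=+\infty$ as soon as $h_{top}(f)>0$; see also \cite{KO}. Two questions remain when $h_{top}(f)=0$. When does $h_{top}(2^f)$ vanish, and which values can it take?

For the induced map on probability measures, Glasner and Weiss \cite{GW} proved that zero entropy is always preserved, so the only values are $0$ and $+\infty$. They also showed that the hyperspace behaves differently, by constructing a minimal $f$ with $h_{top}(f)=0$ and $h_{top}(2^f)>0$. Two sufficient conditions for $h_{top}(2^f)=0$ are known. One is local recurrence, due to Li, Oprocha, Ye and Zhang \cite[Section 5]{LOYZ}. The other is distality, due to Naghmouchi \cite[Theorem 2.1]{N}. As for the values, only $0$ and $+\infty$ occur for homeomorphisms of the interval and the circle \cite{LR} and of dendrites \cite{HM}. The translation on the one-point compactification of $\Z$ gives $\log 2$, and disjoint copies of it give the multiples of $\log 2$. We know of no earlier example with any other finite positive value. In this paper we answer both questions for arbitrary compact metric spaces.

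\medskip

The plan is as follows. The rest of this section fixes the notation. In Section 2 we prove that $h_{top}(2^f)=0$ if and only if, for every invertible system $(Y,g)$ and almost every $y\in Y$ with respect to any invariant measure, all the points of $X\times\{y\}$ are recurrent (Theorem \ref{zero}). The theorem of \cite{N} is a special case. In Section 3 we prove that $h_{top}(2^f)\in\{0,+\infty\}$ for a class of systems containing all minimal ones (Theorem \ref{dich}). Section 4 contains a finite combinatorial construction. We use it in Section 5 to prove that every element of $[0,+\infty]$ is a value of $h_{top}(2^f)$ (Theorem \ref{values}).

\medskip

Throughout, $(X,d)$ is a compact metric space and $f:X\to X$ is a homeomorphism. The space $2^X$ of nonempty closed subsets of $X$ carries the Hausdorff metric, and $2^f(A)=f(A)$. Orbits are two-sided. Intervals such as $[0,n)$ are intervals of integers, except for $[0,+\infty]$. A set is \emph{$(n,\eps)$-separated} if any two of its points are at distance at least $\eps$ at some time in $[0,n)$.

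A point $x$ is \emph{positively recurrent} if $f^{n_i}(x)\to x$ for some sequence $n_i\to+\infty$. As in \cite{LOYZ}, we call $x$ \emph{recurrent} if it is positively recurrent for $f$ or for $f^{-1}$, that is, if $\inf_{n\neq0}d(f^n(x),x)=0$. A point is \emph{distal} if it is proximal to no other point of the closure of its forward orbit. We use the following known results.

\medskip

\textit{Recurrence} \cite[Theorems 2.17 and 9.11]{F}. The return times of a positively recurrent point to a neighborhood contain all the finite sums of some infinite sequence of positive integers. If $x$ is distal and $y$ is a positively recurrent point of another system, then $(x,y)$ is positively recurrent in the product.

\medskip

\textit{Independence} \cite[Proposition 3.9]{KL}, see also \cite{HY}. If $(Y,g)$ has positive entropy, then there are distinct points $y_0,y_1$ with the following property. For all neighborhoods $U_0,U_1$ of these points there is a set $I\subset\Z$ of positive density such that $\bigcap_{i\in F}g^{-i}(U_{s(i)})\neq\emptyset$ for every finite $F\subset I$ and every $s:F\to\{0,1\}$.

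\section{\bf Vanishing of the entropy of $2^f$}

In this section we characterize the homeomorphisms with $h_{top}(2^f)=0$. Independence sets were applied to this problem in \cite{LOYZ}, and product recurrence in \cite{N}. We combine the two through the following notion. A family $(x_i)_{i\in I}$ in $X$, indexed by a set $I\subset\Z$, is \emph{$\eps$-free} if
$$d(f^{j-i}(x_i),x_j)\geq\eps\quad\text{for all distinct } i,j\in I.$$

\begin{thm}\label{zero}
The following are equivalent:
\begin{itemize}
\item[(1)] $h_{top}(2^f)=0$;
\item[(2)] for every $\eps>0$, the index set of every $\eps$-free family has upper Banach density zero;
\item[(3)] for every homeomorphism $g$ of a compact metric space $Y$ and every $g$-invariant probability measure $\nu$, for $\nu$-almost every $y$, all the points $(x,y)$ with $x\in X$ are recurrent for $f\times g$.
\end{itemize}
\end{thm}

Note that the null set in (3) does not depend on $x$. We need two lemmas. All our lower bounds for entropy come from the first one.

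\begin{lem}\label{count}
Let $Z\subset X$ be finite. Suppose that for each $z\in Z$ there is $i\in[0,n)$ such that $d(f^i(z),f^i(z'))\geq\eps$ for all $z'\in Z\setminus\{z\}$. Then the $2^{|Z|}-1$ nonempty subsets of $Z$ are $(n,\eps)$-separated for $2^f$.
\end{lem}

\begin{proof}
If $z$ belongs to only one of two such subsets, then their images under the corresponding $f^i$ are at Hausdorff distance at least $\eps$.
\end{proof}

Add an isolated point $*$ to $X$. Let $\Omega_\eps$ be the set of all $y\in(X\cup\{*\})^{\Z}$ whose entries different from $*$ form an $\eps$-free family. It is compact and invariant under the shift $\sigma$. The subset $\Omega_\eps^\circ=\{y\in\Omega_\eps: y_0\neq *\}$ is clopen.

\begin{lem}\label{meas}
Suppose that some $\eps$-free family has an index set of positive upper Banach density. Then $\Omega_\eps$ carries an invariant probability measure $\nu$ with $\nu(\Omega_\eps^\circ)>0$. Moreover:
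\begin{itemize}
\item[(i)] for $y\in\Omega^\circ_\eps$, the point $(y_0,y)$ is not recurrent for $f\times\sigma$;
\item[(ii)] $\nu\{y: y_0=x\}=0$ for every recurrent $x\in X$.
\end{itemize}
\end{lem}

\begin{proof}
The family defines a point of $\Omega_\eps$. Take for $\nu$ a limit of its empirical measures along intervals realizing the density.

(i) If $n\neq0$ and $\sigma^n(y)$ is close enough to $y$, then $y_n\neq*$ and $d(y_n,y_0)<\eps/2$. Hence $d(f^n(y_0),y_0)>\eps/2$.

(ii) Taking partial sums in the recurrence theorem quoted above, we find distinct integers $s_1,s_2,\dots$ with $d(f^{s_j-s_i}(x),x)<\eps$ for all $i<j$. The sets $\{y:y_{s_i}=x\}$ are then pairwise disjoint. They have the same measure, which is therefore zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zero}]
(1)$\Rightarrow$(2). Let $(x_i)_{i\in I}$ be $\eps$-free. For $m\in\Z$, Lemma \ref{count} applies to the distinct points $f^{m-i}(x_i)$, $i\in I\cap[m,m+n)$. So if $I$ has upper Banach density $\delta$, then
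\begin{equation}\label{low}
h_{top}(2^f)\geq\delta\log2.
\end{equation}

(2)$\Rightarrow$(1). Suppose $h_{top}(2^f)>0$, and let $A_0\neq A_1$ be the points of $2^X$ given by the independence theorem. We may assume that there is $b\in A_1\setminus A_0$. Choose $\eps>0$ with $3\eps<d(b,A_0)$, and let $I$ be the set of positive density associated with the neighborhoods $\{A:d(b,A)>3\eps\}$ and $\{A:d(b,A)<\eps\}$. Fix $i\in I$. For each finite $F\subset I\setminus\{i\}$ there is a point $x$ with $d(x,b)\leq\eps$ and $d(f^{j-i}(x),b)\geq3\eps$ for all $j\in F$. By compactness, a single point $x_i$ works for all $F$. The family $(x_i)_{i\in I}$ is $2\eps$-free, so (2) fails.

(2)$\Rightarrow$(3). Give $X\times Y$ the maximum metric. The set of non-recurrent points is a countable union of compact sets $K$ of the following kind: for some $\eps>0$, the diameter of $K$ is less than $\eps/2$, and every nonzero power of $f\times g$ moves every point of $K$ by at least $\eps$. If (3) fails, the projection of one such $K$ to $Y$ has positive measure. By the ergodic theorem, some orbit $(g^i(y))$ visits this projection along a set $I$ of positive density. For $i\in I$ choose $x_i$ with $(x_i,g^i(y))\in K$. For distinct $i,j\in I$, the point $(f^{j-i}(x_i),g^j(y))$ is at distance at least $\eps$ from $(x_i,g^i(y))$, hence at distance at least $\eps/2$ from $(x_j,g^j(y))$. Thus $(x_i)_{i\in I}$ is $\eps/2$-free and (2) fails.

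(3)$\Rightarrow$(2). This is Lemma \ref{meas}(i).
\end{proof}

\begin{cor}\label{distal}
If every point of $X$ is recurrent and all but countably many points are distal, then $h_{top}(2^f)=0$.
\end{cor}

\begin{proof}
Otherwise take $\nu$ as in Lemma \ref{meas}. By (ii), the point $y_0$ is distal for almost every $y\in\Omega_\eps^\circ$. Almost every $y$ is positively recurrent. Hence $(y_0,y)$ is recurrent for some $y\in\Omega_\eps^\circ$, contradicting (i).
\end{proof}

\begin{rem}\label{rec}{\rm
(i) Corollary \ref{distal} contains \cite[Theorem 2.1]{N}. It also covers non-distal systems such as the Sturmian subshifts. For the latter, a stronger regularity property of the hyperspace is announced in \cite{HL}.

(ii) If $x$ is not recurrent, then the constant family $(x)_{i\in\Z}$ is $\eps$-free for some $\eps>0$. So \eqref{low} recovers the familiar bound $h_{top}(2^f)\geq\log2$ in this case.}
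\end{rem}

\section{\bf The entropy of $2^f$ for minimal homeomorphisms}

In this section we show that, for minimal $f$, positive entropy of $2^f$ forces infinite entropy. We superpose $k$ independent random free families and keep only the points that lie in exactly $r$ of the $k$ resulting closed sets. About $\sqrt k$ points per unit of time survive, and they do not accumulate on one another. The idea of selecting one level of the Boolean lattice is borrowed from Sperner's theorem and its use by Erd\H{o}s \cite{E}.

\begin{thm}\label{dich}
Suppose that every point of $X$ is recurrent and that $f$ has at most countably many distinct orbit closures. Then $h_{top}(2^f)\in\{0,+\infty\}$. In particular, this holds for every minimal homeomorphism.
\end{thm}

\begin{proof}
Assume $h_{top}(2^f)>0$, and take $\eps$ and $\nu$ from Theorem \ref{zero} and Lemma \ref{meas}. For $y\in\Omega_\eps$ put
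$$A(y)=\overline{\{f^{-i}(y_i): y_i\neq *\}}.$$
Then $A(\sigma y)=f(A(y))$, and $d(x,A(y))$ is a Borel function of $(x,y)$. If $y\in\Omega^\circ_\eps$, then $y_0$ is the only point of $A(y)$ at distance less than $\eps$ from $y_0$.

The function $p(x)=\nu\{y:x\in A(y)\}$ is $f$-invariant. It is upper semicontinuous by Fatou's lemma, since $A(y)$ is closed. Thus $p(x')\geq p(x)$ for every $x'$ in the orbit closure of $x$, and $p(x)$ depends only on that orbit closure. So $p$ takes countably many values, and for one of them, say $p_0$,
$$\alpha=\nu\{y\in\Omega_\eps^\circ: p(y_0)=p_0\}>0.$$

Fix $k\geq1$ and let $\mathbf y=(y^1,\dots,y^k)$ have law $\nu^k$. Almost surely, the points $f^{-i}(y^s_i)$ with $y^s_i\neq*$ are distinct for distinct pairs $(s,i)$. This follows from freeness for equal values of $s$, and from independence and Lemma \ref{meas}(ii) for different values. Define
$$\rho_{\mathbf y}(x)=|\{t: x\in A(y^t)\}|,\quad\text{so that}\quad\rho_{\sigma\mathbf y}(f(x))=\rho_{\mathbf y}(x).$$
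Given $y^s\in\Omega^\circ_\eps$ with $p(y_0^s)=p_0$, the variable $\rho_{\mathbf y}(y^s_0)-1$ is binomial with parameters $k-1$ and $p_0$. By Chebyshev's inequality, it lies within $\sqrt k$ of its mean with probability at least $3/4$. This range contains at most $3\sqrt k$ integers. Hence there is $r$ such that $\rho_{\mathbf y}(y_0^s)=r$ with conditional probability at least $1/(4\sqrt k)$.

For $0<\eta<\eps$, let $P(\mathbf y)$ be the set of points $x=y_0^s\neq*$ such that $\rho_{\mathbf y}(x)=r$ and $d(x,A(y^t))\geq\eta$ whenever $x\notin A(y^t)$. As $\eta$ decreases to $0$, the expected cardinality of $P(\mathbf y)$ increases to a limit that is at least $\alpha\sqrt k/4$. Fix $\eta$ for which it exceeds $\alpha\sqrt k/5$. For each $n$ we can then choose $\mathbf y$ such that
$$Z=\bigcup_{0\leq i<n}f^{-i}(P(\sigma^i\mathbf y))$$
has at least $n\alpha\sqrt k/5$ points. The function $\rho_{\mathbf y}$ equals $r$ on $Z$.

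Let $z\in Z$, say $x=f^i(z)=y^s_i\in P(\sigma^i\mathbf y)$. Suppose that $x'=f^i(z')$ satisfies $d(x,x')<\eta$ for some $z'\in Z\setminus\{z\}$. Then every set $A(\sigma^iy^t)$ that contains $x'$ contains $x$, while $A(\sigma^iy^s)$ contains $x$ but not $x'$. So $\rho_{\mathbf y}(z')<\rho_{\mathbf y}(z)$, which is impossible. Lemma \ref{count} therefore applies to $Z$ and gives $h_{top}(2^f)\geq\frac15\alpha\sqrt k\log2$. Since $k$ is arbitrary, the entropy is infinite.
\end{proof}

\begin{cor}
The minimal zero entropy homeomorphism $f$ of \cite[Section 4]{GW} satisfies $h_{top}(2^f)=+\infty$.
\end{cor}

\section{\bf Stacks of towers in finite abelian groups}

This section supplies the combinatorial tool for Section 5. An integer $k\geq2$ is fixed throughout.

A \emph{stack of height $W\geq2$} in a finite abelian group $G$ is a finite sequence of \emph{towers} $(Z_I,F_I,\beta_I)$, $1\leq I\leq r$, where $Z_I,F_I\subset G$, $\beta_I\in G$ and $kW\beta_I=0$, such that:
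\begin{itemize}
\item[(S1)] the \emph{floors} $F_I+g\beta_I$, $0\leq g<kW$, are pairwise disjoint, and their union $T_I$ is disjoint from $Z_I$;
\item[(S2)] $Z_I+\beta_I=Z_I$;
\item[(S3)] $Z_I\cup T_I\subset Z_{I+1}$ for $I<r$.
\end{itemize}
A \emph{type} is a pair $u=(I,s)$ with $1\leq s<W$. Types are ordered lexicographically. We put $\beta_u=\beta_I$ and
$$L_u=F_I+ks\beta_I,\quad E_u=Z_I\cup\bigcup_{0\leq g<ks}(F_I+g\beta_I),\quad J_u=(Z_I\cup T_I)\setminus L_u.$$
The \emph{mass} of the stack is $\sum_u|L_u|/|G|$. We have
\begin{gather}
L_u-a\beta_u\subset E_u\subset J_u\qquad(0<a<k),\label{a}\\
(E_u\cup L_u)+b\beta_{u'}\subset J_{u'}\qquad(u<u',\ |b|<k).\label{b}
\end{gather}
Indeed, \eqref{a} is immediate. If $u,u'$ belong to different towers, \eqref{b} follows from (S1)--(S3). If $u=(I,s)$ and $u'=(I,s')$, it holds because no integer in $(-k,ks+k)$ is congruent to $ks'$ modulo $kW$.

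Given a finite abelian group $H$ and an arbitrary map $\Phi:H\to G$, the \emph{lift} of $V\subset G$ is
$$\widetilde V=\{(x,h)\in G\times H: x-\Phi(h)\in V\}.$$
Lifting preserves densities, and it commutes with Boolean operations and with translations by $G=G\times\{0\}$. A stack in $G\times H$ \emph{refines} a stack in $G$ if there is a map $\Phi$ and, for each new type $u$, an old type $j(u)$ and an element $\tau_u\in G\times H$, such that:
\begin{itemize}
\item[(R1)] $L_u+\tau_u\subset\widetilde L_{j(u)}$, and the sets $L_u+\tau_u$ are pairwise disjoint;
\item[(R2)] $J_u+\tau_u-a\beta_{j(u)}\subset\widetilde E_{j(u)}$ for $0\leq a<k$.
\end{itemize}

\begin{prop}\label{refine}
For every $\theta\in(0,1)$ there is $W_*(\theta)$ such that, for all $W,W'\geq W_*(\theta)$, every stack of height $W$ has a refinement of height $W'$ whose mass is at least $1-\theta$ times the original mass.
\end{prop}

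The point is that $W'$ may be arbitrarily large compared with $W$. This will allow us to refine infinitely often with summable losses. In the proof, each old tower is replaced by many copies of itself, shifted vertically by a function $\phi$ whose size does not depend on $W'$. We fill these copies by raising a profile $\psi$ in small moves. Each move adds a horizontal layer, and this layer is a new tower.

\begin{proof}
\textit{Step 1. Constants and the function $\phi$.} Put $\delta=\theta/8$. Choose positive integers $\Lambda,Q,N,K,R$, in this order, so that
$$e^{-\Lambda}\leq\delta,\quad Q\geq2k^2\Lambda^2/\delta^3,\quad N\geq2\Lambda Q/\delta,\quad K\geq1/\delta,$$
and so that $C=R+K(N+1)$ is a multiple of $k$ with $R\geq(1-\delta)C$. Put $\Delta=(Q+N+3)C$ and $W_*(\theta)=3\Delta/\delta$. None of these numbers depends on $W$ or $W'$.

Split $D=\{1,\dots,\Lambda QW'\}$ into consecutive intervals $D_1,\dots,D_Q$ of length $\Lambda W'$. A \emph{class} is a pair of subsets of $D$, and $\mathcal K$ is the set of classes. Let
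$$H_0=(\Z/W'\Z)^D\times(\Z/kW'\Z)^D\times(\Z/K\Z)^{\mathcal K}.$$
For $\eta=(\xi,\zeta,\gamma)\in H_0$ write $S=\{e:\xi_e=0\}$ and $S'=\{e:\zeta_e=0\}$. The class of $\eta$ is $\kappa(\eta)=(S,S')$. Regard the coordinates of $\gamma$ as integers in $[0,K)$, and put
$$n(\eta)=\min(|S|,N),\qquad\phi(\eta)=Cn(\eta)-K\min(|S'|,N)+\gamma_{\kappa(\eta)}.$$
Then $|\phi|\leq(N+1)C$.

For $e\in D_t$, let $M_e^*$ be the set of $\eta$ such that $e$ is the largest element of $S\cap D_t$. For fixed $t$ these sets are pairwise disjoint. Let
$$M_e=\{\eta\in M_e^*: |S|\leq N,\ |S'\cup\{e\}|\leq N\},$$
and for $\eta\in M_e$ put
\begin{gather*}
\kappa_e(\eta)=(S\setminus\{e\},\,S'\cup\{e\}),\\
\phi_e(\eta)=C(|S|-1)-K|S'\cup\{e\}|+\gamma_{\kappa_e(\eta)}.
\end{gather*}
We say that $e\in D_t$ \emph{serves} a class $(S,S')$ if $e\in S'$, the set $S\cap D_t$ has no element $\geq e$, $|S|<N$ and $|S'|\leq N$. For a class $\kappa$ served by $e$, put
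$$M_{e,\kappa}=\{\eta\in M_e:\kappa_e(\eta)=\kappa,\ \gamma_\kappa\neq0\}.$$
The sets $M_e$, $M_{e,\kappa}$ and the function $\phi_e$ do not depend on the coordinate $\zeta_e$.

For $1\leq s<W'$, let $v_{e,\kappa,s}\in H_0$ be the element with $\xi_e=s$, $\zeta_e=-ks$, $\gamma_\kappa=-1$ and all other coordinates zero. From the definitions,
\begin{multline}\label{image}
\{\eta\in M_{e,\kappa}:\zeta_e=ks\}+v_{e,\kappa,s}\\
=\{\eta:\kappa(\eta)=\kappa,\ \gamma_\kappa\neq K-1,\ \xi_e=s\}.
\end{multline}

\smallskip
\textit{Step 2. Raising the profile.} We describe a process that modifies a function $\psi:H_0\to\Z$. A \emph{cycle} with index $t$ and level $\lambda$ starts from $\psi=\lambda+Cn$. Put $\mu=\lambda+C+KN$. For each $e\in D_t$, in increasing order, do the following.
\begin{itemize}
\item[(i)] Set $\psi=\mu+\phi_e$ on $M_e$.
\item[(ii)] For $\rho=0,\dots,R-1$, run through the classes $\kappa$ served by $e$, and add $1$ to $\psi$ on $M_{e,\kappa}$. Each such addition is called a \emph{move}.
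\item[(iii)] Set $\psi=\lambda+C+Cn$ on $M_e^*$.
\end{itemize}
At the end of the cycle, set $\psi=\lambda+C+Cn$ everywhere. On $M_e$ we have
$$\lambda+Cn\leq\mu+\phi_e\leq\lambda+Cn+K(N+1)=\lambda+C+Cn-R,$$
so $\psi$ never decreases.

Consider the move $(e,\rho,\kappa)$. Let $\psi$ be the profile just before it, and put $\ell=\mu+\rho+1$. Then $\psi\leq\ell+\phi_e$ on $M_e$, and $\psi=\ell-1+\phi_e$ on $M_{e,\kappa}$. Outside $M_e$ we have $\psi=\lambda+Cn$, except on the sets $M^*_{e'}$ with $e'\in D_t$ and $e'<e$. On those sets $\psi=\lambda+C+Cn$ and $\xi_e\neq0$. In particular, $\psi$ does not depend on $\zeta_e$.

\smallskip
\textit{Claim.} Let $v=v_{e,\kappa,s}$. Then $\psi(\eta)\leq\ell+\phi(\eta+v)$ for all $\eta\in H_0$. For $\eta\in M_{e,\kappa}$, equality holds if and only if $\zeta_e=ks$.

\smallskip
Suppose first that $\eta\notin M_e$. If $\xi_e=0$, then $\psi(\eta)=\lambda+Cn(\eta)$ and $n(\eta+v)\geq n(\eta)-1$. If $\xi_e\neq0$, then $n(\eta+v)\geq n(\eta)$. In both cases
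$$\psi(\eta)\leq\lambda+C+Cn(\eta+v)\leq\mu+\phi(\eta+v).$$
Next suppose that $\eta\in M_e$ and $\zeta_e\neq ks$. Then $\eta+v$ has class $(S\setminus\{e\},S'\setminus\{e\})$, so
$$\phi(\eta+v)\geq C(|S|-1)-K(|S'\cup\{e\}|-1)>\phi_e(\eta),$$
and the inequality of the Claim is strict. Finally suppose that $\eta\in M_e$ and $\zeta_e=ks$. Then $\eta+v$ has class $\kappa_e(\eta)$. If $\eta\in M_{e,\kappa}$, then $\phi(\eta+v)=\phi_e(\eta)-1$ and equality holds. Otherwise $\phi(\eta+v)\geq\phi_e(\eta)$. This proves the Claim.

\smallskip
\textit{Step 3. Assigning floors to moves.} A \emph{period} consists of $Q$ consecutive cycles with indices $1,\dots,Q$. It raises the level by $QC$. Starting at level $\Delta$, run $\lfloor(kW-2\Delta)/(QC)\rfloor$ consecutive periods. Throughout the process, $\Delta\leq\psi<kW$.

To the period starting at level $\lambda$ we reserve the $QC/k$ multiples of $k$ in $[\lambda,\lambda+QC)$. All reserved numbers lie in $[k,kW)$, and there are at least $W-3\Delta/k\geq(1-\delta)W$ of them in total. Let $\chi(\kappa)$ be the number of $e\in D$ that serve $\kappa$. Each period has $R\chi(\kappa)$ moves with class $\kappa$. Select $\min(R\chi(\kappa),QC/k)$ of them, and assign to them distinct numbers $j$ reserved to that period. Every selected move satisfies $|j-\ell|\leq(Q+1)C$. Consequently,
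\begin{equation}\label{bottom}
g+j-\ell-\phi(\eta)\geq C\geq k\qquad(g\geq\Delta,\ \eta\in H_0).
\end{equation}

\smallskip
\textit{Step 4. The new stack.} Let $(Z_I,F_I,\beta_I)_{I\leq r}$ be the given stack. Put $H=H_0^r$ and $\Phi(\eta_1,\dots,\eta_r)=\sum_I\phi(\eta_I)\beta_I$. For $g\in\Z$ and $\eta\in H_0$, define the \emph{cell}
$$[g,\eta]_I=\Big\{(x,\eta_1,\dots,\eta_r):\ \eta_I=\eta,\ \ x-\sum_{I'\neq I}\phi(\eta_{I'})\beta_{I'}\in F_I+g\beta_I\Big\}.$$
The cells with $0\leq g<kW$ partition $\widetilde T_I$ into sets of equal size. The cell $[g,\eta]_I$ lies in the lift of the floor number $g-\phi(\eta)$. For $c\in\Z$ and $v$ in the $I$-th factor of $H$, translation by $(c\beta_I,v)$ maps $[g,\eta]_I$ onto $[g+c,\eta+v]_I$. By (S2) it preserves $\widetilde Z_I$.

For each $I$ and each selected move, with data $\psi,e,\kappa,\ell,j$, define a new tower $(Z,F,\beta)$ by
$$Z=\widetilde Z_I\cup\bigcup_{\eta\in H_0}\ \bigcup_{\Delta\leq g<\psi(\eta)}[g,\eta]_I,\qquad F=\bigcup_{\eta\in M_{e,\kappa},\ \zeta_e=0}[\psi(\eta),\eta]_I,$$
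where $\beta$ is the unit vector of the coordinate $\zeta_e$ in the $I$-th factor of $H$. Order these towers first by $I$ and then by the time of the move. Since $\psi$ and $M_{e,\kappa}$ do not depend on $\zeta_e$, conditions (S1) and (S2) hold with height $W'$. The floors of the new tower consist of exactly the cells added by the move. Condition (S3) holds because $\psi$ never decreases and $\widetilde Z_I\cup\widetilde T_I\subset\widetilde Z_{I+1}$.

For the type $u$ with index $s$ in this tower, put
$$j(u)=(I,j/k),\qquad\tau_u=((j-\ell)\beta_I,\ v_{e,\kappa,s}).$$
Translation by $\tau_u$ sends $[g,\eta]_I$ into the lift of the floor number
$$g'=g+j-\ell-\phi(\eta+v_{e,\kappa,s}).$$
By the Claim and \eqref{bottom}, $g'=j$ for the cells of $L_u$, and $k\leq g'<j$ for the cells of $J_u\setminus\widetilde Z_I$. This gives (R2) and the inclusion in (R1). By \eqref{image}, $L_u+\tau_u$ is the union of the cells $[j+\phi(\eta),\eta]_I$ with $\kappa(\eta)=\kappa$, $\gamma_\kappa\neq K-1$ and $\xi_e=s$. The triple $(I,j,\kappa)$ determines the new tower, so these sets are pairwise disjoint.

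\smallskip
\textit{Step 5. The mass.} As $s$ varies, the sets $L_u+\tau_u$ of one new tower cover the proportion $1-1/K$ of the part of the lifted floor $j$ that lies over the class $\kappa$. So the ratio of the new mass to the old one is at least
\begin{equation}\label{ratio}
(1-\delta)^2\ \mathbb E\min\big(1,\ (1-\delta)k\chi(\kappa(\eta))/Q\big),
\end{equation}
where $\eta$ is uniform in $H_0$. Let $Y_t$ be the number of $e\in S'\cap D_t$ such that $S\cap D_t$ has no element $\geq e$. The variables $Y_1,\dots,Y_Q$ are independent, and
\begin{gather*}
\mathbb EY_t=\frac1{kW'}\sum_{i=1}^{\Lambda W'}\Big(1-\frac1{W'}\Big)^i\geq\frac1k\Big(1-\frac1{W'}\Big)(1-e^{-\Lambda})\geq\frac{1-2\delta}k,\\
\mathbb EY_t^2\leq\mathbb E|S'\cap D_t|^2\leq2\Lambda^2.
\end{gather*}
By Chebyshev's inequality, $\sum_tY_t\geq(1-3\delta)Q/k$ outside an event of probability at most $2k^2\Lambda^2/(\delta^2Q)\leq\delta$. By Markov's inequality, $|S|<N$ and $|S'|\leq N$ outside an event of probability at most $2\Lambda Q/N\leq\delta$. When these last two inequalities hold, $\chi(\kappa(\eta))=\sum_tY_t$. Hence \eqref{ratio} is at least $(1-\delta)^3(1-2\delta)(1-3\delta)\geq1-\theta$.
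\end{proof}

\section{\bf The possible values of the entropy of $2^f$}

In this section we show that Theorem \ref{dich} has no analogue for general systems. The main task is to make $h_{top}(2^f)$ positive and arbitrarily small. By Remark \ref{rec}(ii), this has to be done without non-recurrent points.

\begin{thm}\label{values}
For every $t\in[0,+\infty]$ there is a homeomorphism $f$ of a zero-dimensional compact metric space such that every point is recurrent and $h_{top}(2^f)=t$.
\end{thm}

\begin{prop}\label{small}
For every $k\geq2$ there is a subshift $(X,f)$ with
$$\frac{\log2}{12k}\leq h_{top}(2^f)\leq\frac{8\log(k+1)}k.$$
\end{prop}

We will use the following count. Put $\varphi(\ell)=4\log(\ell+1)/\ell$.

\begin{lem}\label{runs}
Let $V\subset\Z$ be an arithmetic progression with difference $q$ and at least $\ell$ terms. The sets $O+[0,\ell)q$, where $O\subset\Z$, have at most $e^{\varphi(\ell)|V|}$ different traces on $V$.
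\end{lem}

\begin{proof}
Cut $V$ into at most $2|V|/\ell$ pieces, each of at most $\ell$ consecutive terms. On each piece, the trace is the union of an initial segment and a final segment. This leaves at most $(\ell+1)^2$ possibilities per piece.
\end{proof}

\begin{proof}[Proof of Proposition \ref{small}]
\textit{Step 1. The blocks.} Let $\theta_n=2^{-n-2}$ and choose integers $W_n\geq\max_{i\leq n}W_*(\theta_i)$. Start with the stack of height $W_0$ in $G_0=\Z/kW_0\Z$ whose only tower is $(\emptyset,\{0\},1)$. Its mass is at least $1/(2k)$. Proposition \ref{refine} gives stacks of heights $W_n$ in groups $G_0\subset G_1\subset\cdots$, each refining the previous one, and all of mass at least $1/(4k)$. Let $U_n$ be the ordered set of types of the $n$-th stack. Choose $\ell_n\geq k$ with $|U_n|\varphi(\ell_n)\leq\varphi(k)$.

Let $\Gamma$ be the free abelian group with generators $e_u,m_u$ ($u\in U_n$) and $q_n$, for all $n\geq0$. These generators are said to have \emph{level} $n$. The \emph{children} of a type $u\in U_{n+1}$ with $j=j(u)$ are the following elements of $U_n\times\Gamma$:
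\begin{gather*}
(j,\ e_u-am_j),\qquad0\leq a<k,\\
(j',\ e_u-am_j+bm_{j'}+iq_n),\quad j'>j,\ \ 0\leq a<k,\ \ |b|<k,\ \ 0\leq i<\ell_n.
\end{gather*}
The \emph{main child} is $(j,e_u)$. Define finite \emph{blocks} $c_u\subset U_0\times\Gamma$ by $c_u=\{(u,e_u)\}$ for $u\in U_0$, and by
$$c_u=\bigcup_{(j',w)\text{ child of }u}(c_{j'}+w)$$
for the other types, where translations act on the second coordinate. The level of $c_u$ is $n$ if $u\in U_n$. By iteration, a block of level $M\geq n$ decomposes into translates of blocks of level $n$, one for each chain of children. The coefficients of the generators of level $\geq n$ are constant on each translate, and they determine the chain.

\smallskip
\textit{Step 2. The subshift.} List the generators as $\mathbf g_1,\mathbf g_2,\dots$ by increasing level, and put $r_i=\ell_n$ if $\mathbf g_i$ has level $n$. In every element of every block, the coefficient of $\mathbf g_i$ has absolute value less than $r_i$. Put $p_i=2^{i+3}r_i$ and $P_i=p_1\cdots p_{i-1}$, and define a homomorphism $\iota:\Gamma\to\Z$ by $\iota(\mathbf g_i)=P_i$. We have $\sum_{l<i}2r_lP_l\leq P_i/4$. Let $i(n)$ be the index of the first generator of level $n$. It follows that, in the decomposition of a block,
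\begin{equation}\label{gap}
\begin{gathered}
\text{the images under $\iota$ of distinct translates of level $n$}\\
\text{are at distance at least }\tfrac34P_{i(n)}.
\end{gathered}
\end{equation}
In particular, $c_u$ defines a sequence $x_u\in(U_0\cup\{0\})^{\Z}$: it has the symbol $\alpha$ at $\iota(w)$ for each $(\alpha,w)\in c_u$, and $0$ elsewhere. Let $X_M$ be the closure of the set of all shifts of the $x_u$ of level $\geq M$. Let $X=\bigcap_MX_M$, and let $f$ be the shift on $X$.

A block of level $n$ has at most $\prod_{l<i(n)}2r_l$ elements, which is $o(P_{i(n)})$. So by \eqref{gap}, the words of length $N$ in $X$ have $o(N)$ nonzero symbols, uniformly.

\smallskip
\textit{Step 3. The upper bound.} In this step we identify the generators with their images in $\Z$. Fix $\rho\geq1$. For $A\in2^X$ let $\mathcal W_i(A)=\{x_{[i-\rho,i+\rho]}:x\in A\}$. The partitions of $2^X$ according to $\mathcal W_0$ are clopen, and their mesh tends to $0$ as $\rho\to\infty$. It therefore suffices to show that the number of sequences $(\mathcal W_i(A))_{0\leq i<N}$ is at most $e^{2\varphi(k)N+o(N)}$.

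The set of $i\in[0,N)$ for which $\mathcal W_i(A)$ does not contain the zero word has $o(N)$ elements, as one sees from any single point of $A$. There are $e^{o(N)}$ such sets, so we only need to count the possibilities for the nonzero words.

Choose $n$ with $\frac34P_{i(n)}>2\rho$. For each $x\in A$, choose a shift of some $x_u$ of level $>n$ that agrees with $x$ on $[-\rho,N+\rho)$, and decompose it into blocks of level $n+1$ and then of level $n$. For $j\in U_n$, let $C_j$ be the set of integers $p$ such that $c_j+p$ occurs in one of these decompositions. By \eqref{gap}, a window of radius $\rho$ meets at most one translate of level $n$ in each decomposition. Hence the nonzero words of all the $\mathcal W_i(A)$, $0\leq i<N$, are determined by the sets $C_j\cap V$. Here $V$ is an interval of length $N+O(1)$ that does not depend on $A$.

Let $O_j$ be the set of integers $p+e_u$ such that $u\in U_{n+1}$, $j(u)=j$, and $c_u+p$ occurs in one of the decompositions. Put
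\begin{gather*}
B_j=O_j-[0,k)m_j,\\
D_j^-=\bigcup_{j'<j}B_{j'}+[0,\ell_n)q_n,\qquad D_j^+=\bigcup_{j'\leq j}B_{j'}+[0,\ell_n)q_n.
\end{gather*}
By the definition of the children,
$$C_j=B_j\cup\big(D_j^-+(-k,k)m_j\big).$$
Let $V'$ be $V$ extended by $k\max_jm_j$ on both sides. Apply Lemma \ref{runs} to each residue class modulo $q_n$. For large $N$, the traces on $V'$ of all the sets $D_j^+$ can be chosen in at most $e^{|U_n|\varphi(\ell_n)|V'|}\leq e^{\varphi(k)|V'|}$ ways. They determine the traces of the $D_j^-$. Fix these traces.

The set $B_j\subset D^+_j$ is a union of $k$-term progressions with difference $m_j$. Any of these progressions that meets $D_j^-$ is already contained in $D_j^-+(-k,k)m_j$. So $C_j\cap V$ is determined by the union of those contained in
$$V_j=V'\cap(D_j^+\setminus D_j^-).$$
Split $V_j$ into maximal progressions with difference $m_j$, and apply Lemma \ref{runs} to those with at least $k$ terms. This gives at most $e^{\varphi(k)|V_j|}$ possibilities for that union. The sets $V_j$ are pairwise disjoint, so there are at most $e^{\varphi(k)|V'|}$ possibilities for all $j$ together. Thus $h_{top}(2^f)\leq2\varphi(k)$.

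\smallskip
\textit{Step 4. The lower bound.} Define a homomorphism $\pi:\Gamma\to\bigcup_nG_n$ by
$$\pi(e_u)=\tau_u,\qquad\pi(m_u)=\beta_u,\qquad\pi(q_n)=0,$$
where $\tau_u=0$ for $u\in U_0$. Fix $M$, and replace all the sets $L_u,E_u,J_u$ of level at most $M$ by their iterated lifts to $G_M$. The relations \eqref{a}, \eqref{b}, (R1) and (R2) remain valid.

Let $u\in U_{n+1}$ with $n<M$, let $j=j(u)$, and let $g\in L_u\cup J_u$. By (R1), (R2) and \eqref{a}, the element $g+\tau_u-a\beta_j$ lies in $L_j$ if $g\in L_u$ and $a=0$, and it lies in $E_j$ in all the other cases with $0\leq a<k$. By \eqref{a} and \eqref{b}, every child $(j',w)$ of $u$ therefore satisfies
$$g+\pi(w)\in\begin{cases}L_{j'}&\text{if $g\in L_u$ and the child is the main one,}\\ J_{j'}&\text{otherwise.}\end{cases}$$
For $u\in U_M$, let $(\alpha_u,w_u)$ be the element of $c_u$ reached through main children only. By induction on the level, we obtain the following for $u\in U_M$ and $g\in L_u$:
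\begin{itemize}
\item[(a)] $g+\pi(w_u)\in L_{\alpha_u}$;
\item[(b)] $g+\pi(w)\in J_\alpha$ for every other element $(\alpha,w)$ of $c_u$;
\item[(c)] the map $(u,g)\mapsto(\alpha_u,g+\pi(w_u))$ is injective, by (R1).
\end{itemize}

In the subgroup spanned by the generators of level at most $M$, consider the boxes $\mathcal Q=\prod_i[0,p_i)$ and $\mathcal Q^\circ=\prod_i[r_i,p_i-r_i)$. Then $|\mathcal Q^\circ|\geq\frac34|\mathcal Q|$, and $\iota$ maps $\mathcal Q$ bijectively onto $[0,|\mathcal Q|)$. Averaging over $g_0\in G_M$ and using the bound on the mass, we find $g_0$ such that
$$\mathcal B=\{(u,z)\in U_M\times\mathcal Q^\circ: g_0+\pi(z)\in L_u\}$$
has at least $|\mathcal Q|/(6k)$ elements.

For $(u,z)\in\mathcal B$ we have $c_u+z\subset U_0\times\mathcal Q$. We claim that the element $(\alpha_u,w_u+z)$ lies in $c_{u'}+z'$ for no other $(u',z')\in\mathcal B$. Indeed, since $L_\alpha\cap J_\alpha=\emptyset$, (a) and (b) show that it could only be the element $(\alpha_{u'},w_{u'}+z')$. Then (c) gives $u=u'$, and hence $z=z'$. We have thus found $|\mathcal B|$ points of $X_M$ with the following property: each has a marked coordinate in $[0,|\mathcal Q|)$ at which its symbol differs from the symbols of all the others.

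Given $N$, choose $M$ so large that $|\mathcal Q|\geq N$ and that $X_M$ and $X$ have the same words of length $N$. The latter is possible by compactness. Cover $[0,|\mathcal Q|)$ by at most $2|\mathcal Q|/N$ intervals of length $N$. One of these intervals contains the marked coordinates of at least $N/(12k)$ of our points. Replace these points by points of $X$ that agree with them on the interval, and shift the interval to $[0,N)$. Lemma \ref{count} now applies, with $\eps$ the least distance between points having different symbols at the origin. Hence $h_{top}(2^f)\geq(\log2)/(12k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{values}]
For $t=0$, take a single point. Let $t>0$, and let $h_k$ be the value of $h_{top}(2^f)$ for the subshift of Proposition \ref{small}. Then $h_k>0$ and $h_k\to0$. We use only those $k$ for which $h_k<\log2$. By Remark \ref{rec}(ii), all points of these subshifts are recurrent.

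There is a sequence $(k_i)$, with repetitions allowed, such that $\sum_ih_{k_i}=t$. For $t=+\infty$, take a constant sequence. For finite $t$, choose at each step the largest $h_k$ that is strictly less than the remainder. The remainders tend to $0$: otherwise some fixed $h_k$ would be less than all of them, and every step would subtract at least that amount.

Let $(X^i,f_i)$ be a copy of the subshift with parameter $k_i$. Let $X$ be the one-point compactification of the disjoint union of the $X^i$. Let $f$ equal $f_i$ on $X^i$ and fix the added point. For every $m$, the system $2^f$ contains a copy of $2^{f_1}\times\dots\times2^{f_m}$, so $h_{top}(2^f)\geq t$.

Conversely, let $\eps>0$. For large $m$, the complement of $X^1\cup\dots\cup X^m$ is an invariant clopen set of diameter less than $\eps$. Up to an error $\eps$, the whole orbit of $A\in2^X$ is then determined by the possibly empty sets $A\cap X^i$, $i\leq m$, and by whether $A$ meets this complement. So the growth rate of $(n,2\eps)$-separated sets for $2^f$ is at most $\sum_{i\leq m}h_{k_i}\leq t$. Hence $h_{top}(2^f)=t$.
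\end{proof}

\begin{rem}{\rm
Neither hypothesis of Theorem \ref{dich} can be removed. The translation on $\Z\cup\{\infty\}$ has only two orbit closures, and its induced map has entropy $\log2$. The systems of Theorem \ref{values} have only recurrent points.}
\end{rem}

The subshifts of Proposition \ref{small} have only one minimal subset, the zero sequence. Our results do not decide the following intermediate case.

\begin{Que}
If $X$ is a union of minimal sets, must $h_{top}(2^f)$ be either zero or infinite?
\end{Que}

\end{document}
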